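\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Hessenberg matrices and representations of $\SL_{n}$]{Hessenberg matrices and representations of $\SL_{n}$ over finite local rings of length two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Stasinski says that $\SL_{n}(\F_{q}[t]/t^{2})$ and
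$\SL_{n}(W_{2}(\F_{q}))$ have the same irreducible character degrees,
counted with multiplicity, even when the characteristic $p$ of $\F_{q}$
divides $n$. We give a short elementary proof which treats all $n$
and $q$ alike. The point is that if a $p$-group of matrices fixes
a matrix $x$ modulo scalars, then one change of basis makes the group
unitriangular and puts $x$ in Hessenberg form.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a power $q$ of $p$. Throughout, $\cO_{2}$ stands
for either of the two local rings of length two with residue field
$\F_{q}$: the dual numbers $\F_{q}[t]/t^{2}$ or the truncated Witt
vectors $W_{2}(\F_{q})$. We write $\Irr(\Gamma)$ for the set of irreducible
complex characters of a finite group $\Gamma$, and $\Irr_{d}(\Gamma)$
for the subset of those of degree $d$. This note concerns the equality
\begin{equation}
\#\Irr_{d}(\SL_{n}(\F_{q}[t]/t^{2}))=\#\Irr_{d}(\SL_{n}(W_{2}(\F_{q}))).\label{eq:main}
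\end{equation}

P.~Singla established its analogue for $\GL_{n}$ in \cite{Singla-GL},
and the case $p\nmid n$ of \eqref{eq:main} goes back to her paper
\cite{Singla-classical}. A.~Stasinski and A.~Vera-Gajardo \cite{SVG}
then treated reductive groups in very good characteristic, which for
$\SL_{n}$ again means $p\nmid n$. They also pointed out a gap in
the discussion of $p\mid n$ in \cite{Singla-classical}, and this
remaining case is the subject of Stasinski's paper \cite{Stasinski}.
Its main theorem \cite[Theorem~5.3]{Stasinski} asserts \eqref{eq:main}
for all $n$, $q$ and $d$. We give a new proof of that statement,
which is Theorem~\ref{thm:Main} below.

All of these arguments, including ours, use Clifford theory to reduce
to showing that each irreducible character of the kernel of
$\SL_{n}(\cO_{2})\rightarrow\SL_{n}(\F_{q})$ extends to its stabiliser.
These characters $\psi_{x}$ are indexed by matrices $x\in\M_{n}(\F_{q})$,
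taken modulo scalars. In \cite{Stasinski} the extension is built by
enlarging the field, putting $x$ in Weyr normal form, lifting the
centraliser of $x$ by a smoothness argument for auxiliary group schemes,
and analysing the quotient of the stabiliser by the centraliser, with
a sign correction when $p=2$. None of these steps occurs here.

They are replaced by one observation in linear algebra (Lemma~\ref{lem:flag}).
If $P$ is a $p$-subgroup of $\GL_{n}(\F_{q})$ fixing $x$ modulo
scalars, then in a suitable basis $P$ is upper unitriangular and $x$
is zero below its subdiagonal. In this basis, the value of $\psi_{x}$
on a unitriangular matrix in the kernel depends only on the superdiagonal
of that matrix. Superdiagonals add when unitriangular matrices are
multiplied, so an extension of $\psi_{x}$ to the preimage of $P$
can be written down at once. Taking $P$ to be a Sylow subgroup of
the stabiliser finishes the argument. The only results we quote are
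the textbook theorems of Clifford and Gallagher.

The closest earlier work in method is \cite{SVG}. From it we take
the idea of passing to a Sylow $p$-subgroup and lifting this inside
a maximal unipotent subgroup. For $\SL_{n}$, the argument of \cite{SVG}
needs $x$ to become upper \emph{triangular} together with $P$, and
this can be impossible when $p\mid n$ (see Remark~\ref{rem:example}).
What is new here is that allowing a subdiagonal removes the obstruction
and still yields an extension.

\section{Notational preliminaries}

Let $\varpi$ be $t$ if $\cO_{2}=\F_{q}[t]/t^{2}$, and $p$ if
$\cO_{2}=W_{2}(\F_{q})$. Then $\varpi^{2}=0$, and multiplication by
$\varpi$ identifies $\F_{q}=\cO_{2}/\varpi\cO_{2}$ with the ideal
$\varpi\cO_{2}$. Thus $\varpi y$ makes sense for a scalar or matrix
$y$ over $\F_{q}$. Put
\[
S_{2}=\SL_{n}(\cO_{2}),\qquad S=\SL_{n}(\F_{q}),
\]
and let $U_{2}\leq S_{2}$ and $U\leq S$ be the upper unitriangular
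subgroups. Reduction modulo $\varpi$ gives a homomorphism
$\rho:S_{2}\rightarrow S$, $g\mapsto\bar{g}$, with $\rho(U_{2})=U$.
It is onto, because $S$ is generated by elementary matrices. As
$\det(1+\varpi y)=1+\varpi\Tr(y)$, its kernel is
\[
S^{1}=\{1+\varpi y\mid y\in\M_{n}(\F_{q}),\ \Tr(y)=0\},
\]
a copy of the additive group of trace zero matrices.

Fix a non-trivial additive character $\psi$ of $\F_{q}$. For
$x\in\M_{n}(\F_{q})$, define $\psi_{x}\in\Irr(S^{1})$ by
\[
\psi_{x}(1+\varpi y)=\psi(\Tr(xy)).
\]
The pairing $\psi(\Tr(xy))$ on $\M_{n}(\F_{q})$ is perfect, and the
annihilator of the trace zero matrices is the space $Z$ of scalar
matrices. Hence $x+Z\mapsto\psi_{x}$ is a bijection
$\M_{n}(\F_{q})/Z\rightarrow\Irr(S^{1})$. Moreover,
\begin{equation}
\psi_{x}(g^{-1}sg)=\psi_{\bar{g}x\bar{g}^{-1}}(s)\qquad\text{for }g\in\GL_{n}(\cO_{2}),\ s\in S^{1}.\label{eq:equivariance}
\end{equation}
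So the $S_{2}$-orbits on $\Irr(S^{1})$ correspond to the $S$-orbits
on $\M_{n}(\F_{q})/Z$, and the stabiliser of $\psi_{x}$ in $S_{2}$
is $\rho^{-1}(C_{S}(x+Z))$, where
\[
C_{S}(x+Z)=\{g\in S\mid gxg^{-1}\in x+Z\}.
\]

\section{Structure of the $p$-subgroups of the stabiliser}

\begin{defn}
A square matrix $x=(x_{ij})$ is in \emph{Hessenberg form} if $x_{ij}=0$
whenever $i>j+1$.
\end{defn}

It is classical that every matrix over a field is similar to one in
Hessenberg form, and the flags which achieve this are the points of
a Hessenberg variety \cite{DPS}. We show that the usual construction
of such a flag, by Krylov subspaces, can be carried out equivariantly.

\begin{lem}
\label{lem:flag}Let $x\in\M_{n}(\F_{q})$, and let $P$ be a $p$-subgroup
of $\GL_{n}(\F_{q})$ such that $gxg^{-1}\in x+Z$ for all $g\in P$.
Then there is an $h\in\GL_{n}(\F_{q})$ such that $hPh^{-1}\subseteq U$
and $hxh^{-1}$ is in Hessenberg form.
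\end{lem}

\begin{proof}
Let $V=\F_{q}^{n}$ and $V_{-1}=V_{0}=0$. We construct $P$-stable
subspaces $V_{0}\subset V_{1}\subset\dots\subset V_{n}=V$ with
\[
\dim V_{i}=i\qquad\text{and}\qquad xV_{i-1}\subseteq V_{i}.
\]
Suppose that $V_{0},\dots,V_{i}$ have been found, where $i<n$, and
put $W=V_{i}+xV_{i}$. Then $\dim W\leq i+1$, since $xV_{i-1}\subseteq V_{i}$.
Also, $W$ is $P$-stable: for $g\in P$ we have $gxg^{-1}=x+\lambda$
with $\lambda$ a scalar, so
\[
gxV_{i}=(x+\lambda)gV_{i}=(x+\lambda)V_{i}\subseteq W.
\]
If $\dim W=i+1$, take $V_{i+1}=W$. Otherwise $xV_{i}\subseteq V_{i}$,
and we let $V_{i+1}/V_{i}$ be the line spanned by any non-zero $P$-fixed
vector in $V/V_{i}$. There is such a vector, because the number of
fixed vectors is congruent to $|V/V_{i}|$, hence to $0$, modulo $p$.

In a basis $v_{1},\dots,v_{n}$ with $v_{i}\in V_{i}\setminus V_{i-1}$,
the matrix of $x$ is in Hessenberg form and the elements of $P$ are
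upper triangular. Their diagonal entries have $p$-power order in
$\F_{q}^{\times}$, and so equal $1$.
\end{proof}

\section{The main result}

We first extend $\psi_{x}$, and then count characters.

\begin{prop}
\label{prop:extension}Let $x\in\M_{n}(\F_{q})$ and $C=\rho^{-1}(C_{S}(x+Z))$.
Then $\psi_{x}$ is the restriction of a linear character of $C$.
\end{prop}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $C_{S}(x+Z)$, and let $h$ be
as in Lemma~\ref{lem:flag}. Conjugation by a lift of $h$ to $\GL_{n}(\cO_{2})$
is an automorphism of $S_{2}$ which preserves $S^{1}$ and, by
\eqref{eq:equivariance}, carries $\psi_{x}$ to $\psi_{hxh^{-1}}$.
We may therefore assume that $P\subseteq U$ and that $x$ is in Hessenberg
form.

Extend the character $\varpi a\mapsto\psi(a)$ of $\varpi\cO_{2}$
to a character $\hat{\psi}$ of the finite abelian group $(\cO_{2},+)$,
and choose a lift $a_{i}\in\cO_{2}$ of each subdiagonal entry $x_{i+1,i}$.
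Since $(uu')_{i,i+1}=u_{i,i+1}+u'_{i,i+1}$ for $u,u'\in U_{2}$, the
formula
\[
\theta(u)=\hat{\psi}\Big(\sum_{i=1}^{n-1}a_{i}u_{i,i+1}\Big)
\]
defines a linear character of $U_{2}$. It agrees with $\psi_{x}$
on $U_{2}\cap S^{1}$. Indeed, if $1+\varpi y\in U_{2}$, then $y$
is strictly upper triangular, and the Hessenberg form of $x$ gives
\[
\psi_{x}(1+\varpi y)=\psi\Big(\sum_{i<j}x_{ji}y_{ij}\Big)=\psi\Big(\sum_{i=1}^{n-1}x_{i+1,i}\,y_{i,i+1}\Big)=\theta(1+\varpi y).
\]

Put $Q=\rho^{-1}(P)$. As $P\subseteq\rho(U_{2})$, we have $Q=(Q\cap U_{2})S^{1}$.
By the agreement just proved,
\[
\chi(us)=\theta(u)\psi_{x}(s),\qquad u\in Q\cap U_{2},\ s\in S^{1},
\]
is a well-defined function on $Q$ extending $\psi_{x}$. It is a homomorphism,
because $(us)(u's')=uu'\cdot(u'^{-1}su')s'$ and $Q$ fixes $\psi_{x}$.

Finally, $m=[C:Q]$ is prime to $p$. Since $C$ normalises $S^{1}$
and fixes $\psi_{x}$, each $s\in S^{1}$ acts on the $m$-dimensional
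representation $\Ind_{Q}^{C}\chi$ by the scalar $\psi_{x}(s)$. The
determinant $\delta$ of this representation is thus a linear character
of $C$ restricting to $\psi_{x}^{m}$. Choose an integer $e$ with
$em\equiv1\pmod p$. As $\psi_{x}^{p}=1$, the character $\delta^{e}$
extends $\psi_{x}$.
\end{proof}

\begin{thm}
\label{thm:Main}Let $q$ be any prime power and let $n$ and $d$ be
positive integers. Then
\[
\#\Irr_{d}(\SL_{n}(\F_{q}[t]/t^{2}))=\#\Irr_{d}(\SL_{n}(W_{2}(\F_{q}))).
\]
\end{thm}

\begin{proof}
The theorems of Clifford and Gallagher \cite[(6.2), (6.11), (6.17)]{Isaacs}
say the following about a normal subgroup $N$ of a finite group $\Gamma$.
Each irreducible character of $\Gamma$ lies over exactly one $\Gamma$-orbit
in $\Irr(N)$. If $\varphi\in\Irr(N)$ has an extension $\tilde{\varphi}$
to its stabiliser $T$, then $\tau\mapsto\Ind_{T}^{\Gamma}(\tau\tilde{\varphi})$
is a bijection from $\Irr(T/N)$ onto the set of irreducible characters
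of $\Gamma$ lying over $\varphi$.

By Proposition~\ref{prop:extension}, this applies to $\Gamma=S_{2}$,
$N=S^{1}$ and every $\varphi=\psi_{x}$. Here $T/N\cong C_{S}(x+Z)$,
and the character attached to $\tau$ has degree $[S:C_{S}(x+Z)]\,\tau(1)$.
Therefore
\[
\#\Irr_{d}(S_{2})=\sum_{x+Z}\#\big\{\tau\in\Irr(C_{S}(x+Z))\bigm|[S:C_{S}(x+Z)]\,\tau(1)=d\big\},
\]
with one term for each $S$-orbit in $\M_{n}(\F_{q})/Z$. The right
hand side is defined in terms of $\F_{q}$ alone, so it is the same
for both choices of $\cO_{2}$.
\end{proof}

\begin{rem}
The character $\theta$ is a possibly degenerate Whittaker character.
Over finite local rings, the non-degenerate ones have been used to
study regular representations; see for instance Patel and Singla
\cite{Patel-Singla}. The passage from $Q$ to $C$ is a standard fact
(cf.~\cite[(6.26)]{Isaacs}), whose proof we included for completeness.
Our argument also works for $\GL_{n}$, with $Z$ replaced by $0$ and
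the trace condition dropped, and so recovers the equality of character
degrees proved in \cite{Singla-GL}.
\end{rem}

\begin{rem}
\label{rem:example}In Lemma~\ref{lem:flag} one cannot ask for $hxh^{-1}$
to be upper triangular, even over a larger field. Conjugation by a
unitriangular matrix preserves the diagonal of a triangular one, so
$P$ would then have to centralise $x$. To see that it need not, take
$n=q$, index a basis of $\F_{q}^{n}$ as $(v_{a})_{a\in\F_{q}}$, and
set
\[
xv_{a}=av_{a},\qquad g_{\lambda}v_{a}=v_{a-\lambda}\quad(\lambda\in\F_{q}).
\]
The $g_{\lambda}$ form a $p$-subgroup of $S$, and
$g_{\lambda}xg_{\lambda}^{-1}=x+\lambda$.

In this example $C_{S}(x+Z)/C_{S}(x)\cong(\F_{q},+)$, which is not
cyclic if $q>p$. Thus \cite[Lemma~4.1]{Stasinski}, according to which
this quotient has order $1$ or $p$, does not hold as stated in the
arXiv version of that paper. The proof above uses no information about
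this quotient, and covers such $x$ along with all the others.
\end{rem}

\end{document}
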